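\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}

\title{On the existence of $k$-vertex-connected detachments of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every positive integer $k$, we characterize when a graph can be turned into a $k$-vertex-connected graph by splitting each vertex $v$ into a given number $r(v)$ of pieces. We also give a polynomial time algorithm that finds such a detachment. This answers a question of Nash-Williams, previously settled for $k\le 2$, and proves a conjecture of Jackson and Jord\'an for loopless graphs.
\end{abstract}

\section{Introduction}

This article solves the problem of deciding whether a graph has a highly vertex-connected detachment with a prescribed number of pieces for each vertex. The terminology is collected in Section \ref{prel}.
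\medskip

Let $G$ be a graph, possibly with loops and parallel edges, and let $r:V(G)\to\mathbb{Z}_{>0}$. An {\it $r$-detachment} of $G$ is obtained by replacing every vertex $v$ by $r(v)$ vertices, the {\it pieces} of $v$, and every edge $uv$ by an edge between a piece of $u$ and a piece of $v$. An Euler tour, for instance, is a detachment that is a cycle. In 1985, Nash-Williams \cite{nw} determined when a connected detachment exists. We write $e_G(X)$ for the number of edges with at least one end in $X$, and $\omega(G)$ for the number of components of $G$.

\begin{Theorem}\label{nwthm}
A graph $G$ has a connected $r$-detachment if and only if $e_G(X)\ge r(X)+\omega(G-X)-1$ for all $X\subseteq V(G)$.
\end{Theorem}

Edge-connectivity is also well understood. Nash-Williams \cite{nw} showed that for $k\ge2$, apart from two exceptional configurations, $G$ has a $k$-edge-connected $r$-detachment if and only if $G$ is $k$-edge-connected and $d_G(v)\ge kr(v)$ for every vertex $v$. This work was extended by Fleiner \cite{fl}, to local edge-connectivity by Jord\'an and Szigeti \cite{js}, and to digraphs by Berg, Jackson and Jord\'an \cite{bjj}.

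Nash-Williams asked for corresponding results on vertex-connectivity, see \cite{nws,jj}. Jackson and Jord\'an \cite{jj} settled the case $k=2$. For loopless graphs, their result can be stated as follows.

\begin{Theorem}\label{jjthm}
Let $G$ be loopless and $r(V(G))\ge3$. Then $G$ has a $2$-connected $r$-detachment if and only if $G$ is $2$-edge-connected, $d_G(v)\ge2r(v)$ for every vertex $v$, and $G-y$ has a connected $r$-detachment for every vertex $y$ with $r(y)=1$.
\end{Theorem}

They conjectured that this recursive characterization extends to every $k$. Iwata and Jord\'an \cite{ij} later revisited the cases $k\le2$ using orientations. To our knowledge, no characterization and no polynomial time algorithm was known for any $k\ge3$. We consider the problem in full generality.
\medskip

\noindent{\bf Vertex-connected detachment (VCD):}
\smallskip

\noindent Input: A graph $G$, a function $r:V(G)\to\mathbb{Z}_{>0}$, a positive integer $k$.

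\noindent Question: Does $G$ have a $k$-connected $r$-detachment?
\medskip

We call $G$ {\it reduced} if there are at most $r(u)r(v)$ edges between any two distinct vertices $u,v$ and at most $\binom{r(v)}2$ loops at any vertex $v$. Edges in excess of these bounds force loops or parallel edges in the detachment, so deleting them does not change the answer to VCD. Hence it suffices to consider reduced graphs. Our main results are the following.

\begin{Theorem}\label{main}
A reduced graph $G$ has a $k$-connected $r$-detachment if and only if
\begin{itemize}
\item[(a)] $r(V(G)-A-B)+d_G(A,B)\ge k$ for all disjoint nonempty $A,B\subseteq V(G)$,
\item[(b)] $d_G(v)\ge kr(v)$ for all $v\in V(G)$,
\item[(c)] $e_{G-Y}(X)\ge r(X)+\omega(G-Y-X)-1$ for all disjoint $X,Y\subseteq V(G)$ with $r(Y)=k-1$.
\end{itemize}
In this case, the detachment can be chosen to be simple and such that the degrees of any two pieces of the same vertex differ by at most one.
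\end{Theorem}

\begin{Theorem}\label{algo}
VCD can be solved in polynomial time, and for positive instances a $k$-connected $r$-detachment can be found in polynomial time.
\end{Theorem}

Theorem \ref{main} implies the recursive characterization proposed by Jackson and Jord\'an.\footnote{We paraphrase the conjecture without the original text at hand. The two hypotheses on $G$ and $r$ in Corollary \ref{conj} are ours. Theorems \ref{main} and \ref{algo} need neither.}

\begin{Corollary}\label{conj}
Let $k\ge2$, let $G$ be loopless and let $r(V(G))\ge k+1$. Then $G$ has a $k$-connected $r$-detachment if and only if $G$ is $k$-edge-connected, $d_G(v)\ge kr(v)$ for every vertex $v$, and $G-y$ has a $(k-r(y))$-connected $r$-detachment for every vertex $y$ with $r(y)\le k-1$.
\end{Corollary}

Loops must be excluded from this formulation. Add two loops at a vertex $v$ of $K_4$, let $r(v)=2$ and let $r=1$ elsewhere. The three conditions hold for $k=3$, but after the superfluous loop is deleted, $v$ violates (b).

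Theorem \ref{main} also applies to {\it joint degree matrices}. Here we are given disjoint vertex sets $V_1,\dots,V_t$, a degree $d_i$ for each $V_i$, and the number of edges inside each set and between any two sets. A {\it realization} is a simple graph with these edge numbers in which all vertices of $V_i$ have degree $d_i$. Amanatidis, Green and Mihail \cite{agm} showed how to find connected realizations. We extend this to higher connectivity.

\begin{Corollary}\label{jdm}
Given a joint degree matrix and a positive integer $k$, one can find a $k$-connected realization or decide that there is none, in time polynomial in the number of vertices.
\end{Corollary}

We do not treat the version in which every piece has an arbitrary prescribed degree.
\medskip

Section \ref{prel} contains the definitions and the two classical theorems we rely on. All the new results are proved in Section \ref{proof}, without using Theorems \ref{nwthm} and \ref{jjthm}.

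\section{Preliminaries}\label{prel}

We fix our terminology in Section \ref{defs} and list the tools for the proof in Section \ref{tools}.

\subsection{Definitions}\label{defs}

Graphs are finite and may have loops and parallel edges. A loop contributes $2$ to the degree $d_H(v)$ of its vertex. Loops and pairs of parallel edges count as cycles. For disjoint $A,B\subseteq V(H)$, the number of edges between $A$ and $B$ is $d_H(A,B)$. A graph is {\it $k$-connected} if it has at least $k+1$ vertices and deleting fewer than $k$ vertices always leaves a connected graph. For a vertex set $Z$, a {\it $Z$-path} is a path with two distinct ends in $Z$. For a function $z$ and a set $A$, we put $z(A)=\sum_{x\in A}z(x)$. From now on, $k$ is a given positive integer.
\medskip

A {\it pair} of a set $V$ is a tuple $(A,B)$ of disjoint subsets of $V$. Its {\it sides} are $A$ and $B$, its {\it separator} is $V-A-B$, and these three sets are its {\it parts}. A pair is a {\it cut} if both sides are nonempty. A function $\gamma$ on the pairs is {\it submodular} if
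\[
\gamma(A,B)+\gamma(A',B')\ge\gamma(A\cap A',B\cup B')+\gamma(A\cup A',B\cap B')
\]
for any two pairs. A function $p$ on the nonempty subsets of $V$ is {\it intersecting supermodular} if $p(A)+p(A')\le p(A\cap A')+p(A\cup A')$ whenever $A\cap A'\ne\emptyset$. In that case $-p$ is {\it intersecting submodular}.
\medskip

A {\it weighted graph} is a graph $H$ in which every vertex $x$ has a positive integer weight, always denoted by $r(x)$. Reduced weighted graphs are defined as in the introduction. The {\it cost} of a pair of $V(H)$ is
\[
c_H(A,B)=r(V(H)-A-B)+d_H(A,B).
\]
A cut is {\it small} if its cost is at most $k-1$, and $H$ is {\it robust} if it has no small cut. So (a) says that $G$ is robust.

To {\it amalgamate} two vertices $x,x'$ is to identify them into one vertex of weight $r(x)+r(x')$, keeping all edges. Conversely, let $w$ be a vertex of $H$ of weight $\rho\ge2$. A {\it split} of $w$ is a reduced weighted graph $H'$ with vertices $w_1,w_2$ of weights $1$ and $\rho-1$, such that amalgamating $w_1,w_2$ into $w$ gives $H$ and
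\[
d_{H'}(w_1)\in\{\lfloor d_H(w)/\rho\rfloor,\lceil d_H(w)/\rho\rceil\}.
\]
A set $Y\subseteq V(H)-w$ {\it blocks} $w$ if $r(Y)=k-1$ and $w$ lies on no cycle of $H-Y$.

\subsection{Preliminary results}\label{tools}

The first result is due to Gallai \cite{ga}, see also \cite[Chapter 73]{book}.

\begin{Theorem}\label{gallai}
Let $\Gamma$ be a graph and $Z\subseteq V(\Gamma)$. The maximum number of vertex-disjoint $Z$-paths equals the minimum of $|U|+\sum_C\lfloor|Z\cap C|/2\rfloor$ over all $U\subseteq V(\Gamma)$, where $C$ ranges over the components of $\Gamma-U$. Optimal paths and an optimal set $U$ can be found in polynomial time.
\end{Theorem}

The second is a form of the polymatroid intersection theorem of Edmonds, see \cite{ft} and \cite[Chapters 46--49]{book}.

\begin{Theorem}\label{poly}
Let $p$ and $q$ be integer-valued functions on the nonempty subsets of $V$, with $p$ intersecting supermodular and $q$ intersecting submodular, and let $f,g\in\mathbb{Z}^V$. Then every vertex of the polytope
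\[
\{z\in\mathbb{R}^V: f\le z\le g,\ p(A)\le z(A)\le q(A)\text{ for all nonempty }A\subseteq V\}
\]
is integral. If the polytope is nonempty, a vertex minimizing a given linear function can be found in polynomial time from evaluation oracles for $p$ and $q$.
\end{Theorem}

We also need two elementary observations.

\begin{Proposition}\label{sub}
For every weighted graph $H$, the function $c_H$ is submodular.
\end{Proposition}

\begin{proof}
The function $r(V(H))-r(A)-r(B)$ satisfies the inequality with equality. Further, $d_H(A,B)$ is a sum of functions that equal $1$ if $x\in A$ and $y\in B$, for fixed vertices $x$ and $y$, and $0$ otherwise. Each of these is submodular.
\end{proof}

\begin{Proposition}\label{amal}
Let $H^\circ$ be obtained from $H$ by amalgamating $x,x'$ into $w$.
\begin{itemize}
\item[(i)] If $H$ is reduced, so is $H^\circ$.
\item[(ii)] The cuts of $H^\circ$ correspond, with equal costs, to the cuts of $H$ that have $x$ and $x'$ in the same part.
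\item[(iii)] If $Y$ blocks $w$ in $H^\circ$, then $x$ and $x'$ lie in different components of $H-Y$, and neither lies on a cycle of $H-Y$.
\end{itemize}
\end{Proposition}

\begin{proof}
Part (i) follows from $\binom{s}{2}+\binom{t}{2}+st=\binom{s+t}{2}$, and (ii) is immediate. For (iii), an $xx'$-path in $H-Y$ would become a cycle through $w$. So would a cycle containing exactly one of $x,x'$.
\end{proof}

\section{The characterization}\label{proof}

We build the detachment one piece at a time, keeping the weighted graph robust. Section \ref{statement} states a splitting lemma, which describes the only obstacle to a single step. Its proof has three parts. In Section \ref{peel}, we find a split whose small cuts all separate the two new vertices. In Section \ref{colour}, we show that there is much freedom in choosing such a split. In Section \ref{link}, we use this freedom to join the two new vertices by $k$ paths. Next, in Section \ref{aug}, we show that the obstacle can be bypassed unless (c) fails. Section \ref{algsec} deals with the running time, and Section \ref{conc} derives the results stated in the introduction.

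\subsection{The splitting lemma}\label{statement}

Until the end of Section \ref{link}, we fix a robust, reduced weighted graph $H$ and a vertex $w$ of weight $\rho\ge2$ with $d_H(w)\ge k\rho$.

\begin{Lemma}\label{split}
If $w$ has no robust split, then $w$ is blocked by a set $Y$ with the following properties. At least two edges of $H-Y$ are incident to $w$. For any two such edges $e,f$, there is a split $H'$ of $w$ such that
\begin{itemize}
\item $e$ is incident to $w_1$ and $f$ is incident to $w_2$,
\item $H'-Y$ has exactly two components, one containing $w_1$ and one containing $w_2$,
\item every small cut of $H'$ has separator $Y$.
\end{itemize}
\end{Lemma}

Put $V=V(H)-w$ and $c=c_{H-w}$. Let $T$ be the set of edges between $w$ and $V$. For $S\subseteq T$ and $A\subseteq V$, let $S(A)$ be the set of edges of $S$ with an end in $A$. In Sections \ref{statement} to \ref{link}, pairs and cuts are those of $V$ unless a graph is named. Applying the robustness of $H$ to $(A,B\cup\{w\})$ and to $(A,B)$ gives
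\begin{align}
c(A,B)+|T(A)|&\ge k\quad\text{for every pair with }A\ne\emptyset,\label{e1}\\
c(A,B)+\rho&\ge k\quad\text{for every cut.}\label{e2}
\end{align}

\subsection{Separating one piece}\label{peel}

The next lemma selects the edges for one piece. It adapts the polyhedral argument that Tardos \cite{ta} used to prove Schrijver's supermodular colouring theorem \cite{sc}. We state it in a form that can be iterated.

\begin{Lemma}\label{one}
Let $\sigma\ge2$ be an integer, $S\subseteq T$, and $\gamma\ge c$ an integer-valued submodular function on the pairs. Suppose that
\begin{itemize}
\item[(i)] $\gamma(A,B)+|S(A)|\ge k$ for every pair with $A\ne\emptyset$,
\item[(ii)] $\gamma(A,B)+\sigma\ge k$ for every cut,
\item[(iii)] $|S|\ge\sigma(k-\sigma+1)$, and $|S(x)|\le\sigma r(x)$ for all $x\in V$.
\end{itemize}
Then $S$ has a partition $(P,Q)$ such that $|P|=\lfloor|S|/\sigma\rfloor$, every $x\in V$ satisfies $|P(x)|\le r(x)$ and $|Q(x)|\le(\sigma-1)r(x)$, and every pair with $A\ne\emptyset$ satisfies
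\begin{equation}\label{e3}
\gamma(A,B)+|P(A)|\ge k-\sigma+1\quad\text{and}\quad\gamma(A,B)+|Q(A)|\ge k-1.
\end{equation}
\end{Lemma}

\begin{proof}
For nonempty $A\subseteq V$, let $p(A)=\max_{B\subseteq V-A}(k-\gamma(A,B))$. As $\gamma$ is submodular, $p$ is intersecting supermodular. Consider the system
\begin{gather*}
p(A)-\sigma+1\le z(A)\le|S(A)|-p(A)+1\qquad(\emptyset\ne A\subseteq V),\\
\lfloor|S(x)|/\sigma\rfloor\le z(x)\le\lceil|S(x)|/\sigma\rceil\quad(x\in V),\qquad z(V)\ge\lfloor|S|/\sigma\rfloor.
\end{gather*}
Raising the value at $V$ preserves intersecting supermodularity. So by Theorem \ref{poly}, the system defines an integral polytope.

We show that it contains the vector given by $z(x)=|S(x)|/\sigma$. Fix a nonempty set $A$, and put $s=|S(A)|$ and $t=p(A)$. We need
\[
s/\sigma\ge t-\sigma+1\quad\text{and}\quad(1-1/\sigma)s\ge t-1.
\]
If $t\le\sigma$, both follow from $s\ge t$, which holds by (i). Let $t>\sigma$. By (ii), the maximum defining $p(A)$ is attained for $B=\emptyset$, so $r(V-A)=c(A,\emptyset)\le k-t$. Now (iii) gives
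\[
s\ge\sigma(k-\sigma+1)-\sigma(k-t)=\sigma(t-\sigma+1).
\]
This is the first inequality. It implies the second, because
\[
(\sigma-1)(t-\sigma+1)-(t-1)=(\sigma-2)(t-\sigma)\ge0.
\]

A vertex $z$ minimizing $z(V)$ therefore satisfies $z(V)=\lfloor|S|/\sigma\rfloor$. Let $P$ contain $z(x)$ edges of $S(x)$ for every $x\in V$, and let $Q=S-P$. The first line of the system gives \eqref{e3}. The second line and (iii) give the bounds on $|P(x)|$ and $|Q(x)|$.
\end{proof}

\begin{Lemma}\label{sides}
Let $H'$ be a split of $w$, and let $P$ and $Q$ be the sets of edges of $T$ incident to $w_1$ and $w_2$, respectively. Suppose that \eqref{e3} holds with $\gamma=c$ and $\sigma=\rho$ for every pair with $A\neq\emptyset$. Then every small cut of $H'$ has $w_1$ and $w_2$ on opposite sides. If moreover $w_1$ and $w_2$ are adjacent, then $H'$ is robust.
\end{Lemma}

\begin{proof}
Consider a cut of $H'$, and let $A$ and $B$ be the intersections of its sides with $V$. If $w_1$ and $w_2$ are in the same part, the cut is not small, by Proposition \ref{amal}(ii). If exactly one of them is in the separator, we may assume that the other is on the side of $B$. Then $A\ne\emptyset$, and the cost is $c(A,B)+1+|Q(A)|$ or $c(A,B)+\rho-1+|P(A)|$. Both are at least $k$ by \eqref{e3}. This proves the first statement.

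Now let $w_1$ be on the side of $A$ and $w_2$ on the side of $B$, and suppose that they are joined by $\lambda\ge1$ edges. The cost is $c(A,B)+|Q(A)|+|P(B)|+\lambda$. If $A\ne\emptyset$, this is at least $k$ by \eqref{e3}. If $A=\emptyset$, then, as $H'$ is reduced, it equals
\[
r(V-B)+|P(B)|+\lambda\ge|P|+\lambda=d_{H'}(w_1)\ge k.\qedhere
\]
\end{proof}

This already settles the case in which there is a loop at $w$.

\begin{Lemma}\label{loop}
If $w$ is incident to a loop, then $w$ has a robust split.
\end{Lemma}

\begin{proof}
Let $\ell$ be the number of loops at $w$, so $1\le\ell\le\binom\rho2$. Then $|T|=d_H(w)-2\ell\ge\rho(k-\rho+1)$. By \eqref{e1} and \eqref{e2}, Lemma \ref{one} applies to $(\sigma,S,\gamma)=(\rho,T,c)$ and yields a partition $(P,Q)$.

Attach $P$ to $w_1$ and $Q$ to $w_2$. Turn $\lambda=\lceil2\ell/\rho\rceil$ loops into edges $w_1w_2$, and leave the other loops at $w_2$. We have $1\le\lambda\le\min\{\ell,\rho-1\}$ and $\ell-\lambda\le\ell(1-2/\rho)\le\binom{\rho-1}2$, so the new graph is reduced. The degree $\lfloor|T|/\rho\rfloor+\lceil2\ell/\rho\rceil$ of $w_1$ differs from $d_H(w)/\rho$ by less than one. Hence we have a split, and it is robust by Lemma \ref{sides}.
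\end{proof}

\subsection{Good colourings}\label{colour}

From now on, we assume that there is no loop at $w$, so $|T|\ge k\rho$. A {\it colouring} is a partition $(P_1,\dots,P_\rho)$ of $T$ into classes whose sizes differ by at most one, such that $|P_i(x)|\le r(x)$ for all $i$ and all $x\in V$. For every class $P_i$ and every $A\subseteq V$, we then have
\begin{equation}\label{e4}
r(V-A)+|P_i(A)|\ge|P_i|\ge k.
\end{equation}
The colouring is {\it good} if every cut $(A,B)$ satisfies
\begin{equation}\label{e5}
c(A,B)+|\{i:P_i(A)\ne\emptyset\}|\ge k.
\end{equation}
Attaching $P_i$ to $w_1$ and $T-P_i$ to $w_2$ gives a split of $w$, the split {\it along} $P_i$.

\begin{Lemma}\label{good}
A good colouring exists. In the split along any class of any good colouring, every small cut has $w_1$ and $w_2$ on opposite sides.
\end{Lemma}

\begin{proof}
Let $m=\lfloor|T|/\rho\rfloor\ge k$. We maintain a triple $(\sigma,S,\gamma)$ satisfying (i)--(iii) of Lemma \ref{one} and $m\sigma\le|S|\le(m+1)\sigma$. We start with $(\rho,T,c)$.

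While $\sigma\ge2$, apply Lemma \ref{one}, make $P$ a class, and pass to $(\sigma-1,Q,\gamma')$, where
\[
\gamma'(A,B)=\gamma(A,B)+\min\{1,|P(A)|\}.
\]
The function $\gamma'$ is submodular. If $P(A)=\emptyset$, the new condition (i) follows from the old one, and the new condition (ii) from the first inequality of \eqref{e3}. If $P(A)\ne\emptyset$, the new condition (i) follows from the second inequality of \eqref{e3}, and the new condition (ii) from the old one. Further, $|P|\in\{m,m+1\}$ and $m(\sigma-1)\le|Q|\le(m+1)(\sigma-1)$, and so (iii) is preserved as well. When $\sigma=1$, we make $S$ the last class. Then (i) and (ii) give \eqref{e5}.

For the second statement, let $P$ be a class of a good colouring and $Q=T-P$. With $\gamma=c$ and $\sigma=\rho$, the inequalities \eqref{e3} follow from \eqref{e5} if $B\ne\emptyset$ and from \eqref{e4} if $B=\emptyset$. So Lemma \ref{sides} applies.
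\end{proof}

We now show that two classes can be recoloured so as to separate prescribed pairs of edges. Let $S$ be the union of two classes of a colouring. A {\it pairing} of $S$ is a partition of $S$ into {\it blocks} of size two and at most one block of size one, such that for every $x\in V$, at least $|S(x)|-r(x)$ blocks of size two are contained in $S(x)$. A partition $(P,Q)$ of $S$ {\it respects} the pairing if every block of size two meets both $P$ and $Q$.

\begin{Lemma}\label{recol}
Let $(P_1,\dots,P_\rho)$ be a good colouring. Every pairing of $S=P_1\cup P_2$ is respected by a partition $(P,Q)$ of $S$ such that $(P,Q,P_3,\dots,P_\rho)$ is a good colouring.
\end{Lemma}

\begin{proof}
Let $(P,Q)$ be any partition respecting the pairing. By the definition of a pairing, $(P,Q,P_3,\dots,P_\rho)$ is a colouring. In particular, \eqref{e4} holds for $P$ and $Q$. Consider the submodular function
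\[
\gamma(A,B)=c(A,B)+|\{i\ge3:P_i(A)\ne\emptyset\}|.
\]
As the original colouring is good, every cut satisfies
\[
\gamma(A,B)+\min\{2,|S(A)|\}\ge k.
\]
Call a set $A$ {\it critical} if $\gamma(A,B)=k-2$ for some cut $(A,B)$. A {\it core} is an inclusionwise minimal critical set. Every core $R$ satisfies $|S(R)|\ge2$.

A {\it $P$-defect} is a core $R$ with $P(R)=\emptyset$, and {\it $Q$-defects} are defined likewise. If there is no defect, the new colouring is good. So it suffices to show that a positive number of defects can be decreased. The following two claims hold for every partition respecting the pairing.

\begin{Claim}\label{disjoint}
If two distinct cores $R,R'$ intersect, then $r(V-R-R')\le k-3$. The cores $R$ with $|P(R)|\le1$ are pairwise disjoint, and so are those with $|Q(R)|\le1$.
\end{Claim}

\begin{proof}
Let $(R,B)$ and $(R',B')$ be cuts on which $\gamma$ equals $k-2$. As $R\cap R'$ is not critical, we have $\gamma(R\cap R',B\cup B')\ge k-1$. Submodularity gives $\gamma(R\cup R',B\cap B')\le k-3$. So this last pair is not a cut. Hence $B\cap B'=\emptyset$ and $r(V-R-R')\le k-3$. By \eqref{e4}, we obtain $|P(R\cup R')|\ge3$ and $|Q(R\cup R')|\ge3$, which gives the second statement.
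\end{proof}

Call an edge $q\in Q$ {\it locked} if $Q(R)=\{q\}$ for some core $R$.

\begin{Claim}\label{unlocked}
If $R$ is a $P$-defect, then at least two edges of $Q(R)$ are not locked.
\end{Claim}

\begin{proof}
We have $|Q(R)|=|S(R)|\ge2$, so we may assume that the number $j$ of locked edges in $Q(R)$ is positive. Let $R_1,\dots,R_j$ be cores witnessing that these edges are locked. They intersect $R$, they are distinct from $R$, and they are pairwise disjoint by Claim \ref{disjoint}.

Put $M=r(V-R)$. As $P(R)=\emptyset$, we have $M\ge k$ by \eqref{e4}. By Claim \ref{disjoint}, we have $r(R_i-R)\ge M-k+3$ for all $i$. No edge of $Q$ ends in $R_i-R$, and therefore
\[
k-|Q(R)|\le|Q(V-R)|\le M-j(M-k+3)\le k-3j.
\]
Hence $|Q(R)|\ge3j\ge j+2$.
\end{proof}

We finish with an alternating chain argument. By symmetry, let $R_0$ be a $P$-defect. We modify $(P,Q)$ in steps $i=0,1,\dots$, without ever increasing the number of defects. At the start of step $i$, we have distinct cores $R_0,\dots,R_i$ with the following properties: $P(R_i)=\emptyset$, and for every $j<i$, the set $P(R_j)$ consists of one edge $q_j$, which forms a block with an edge $p_j\in Q(R_{j+1})$. By Claim \ref{disjoint}, these cores are pairwise disjoint.

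By Claim \ref{unlocked}, we can choose an edge $q_i\in Q(R_i)$ that is not locked and, if $i>0$, differs from $p_{i-1}$. Its block is none of the blocks $\{q_j,p_j\}$ with $j<i$. Move $q_i$ to $P$, and move the other edge $p_i$ of its block, if there is one, to $Q$. The partition still respects the pairing, and now $P(R_j)=\{q_j\}$ for all $j\le i$.

So $R_i$ is no longer a defect. No $Q$-defect has been created, because $q_i$ was not locked. A new $P$-defect is a core whose only edge of $P$ was $p_i$, and by Claim \ref{disjoint} there is at most one such core. If there is none, the number of defects has decreased. Otherwise, we call this core $R_{i+1}$. It differs from $R_0,\dots,R_i$, so we can go on to step $i+1$. As the cores $R_j$ are disjoint, the process stops after at most $|V|$ steps.
\end{proof}

\subsection{Linking the two pieces}\label{link}

It remains to deal with the cuts that separate $w_1$ from $w_2$. We apply Lemma \ref{recol} to a pairing formed by the ends of disjoint paths.

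\begin{Lemma}\label{paths}
Let $(P_1,\dots,P_\rho)$ be a good colouring. If $w$ has no robust split, then there is a set $Y\subseteq V$ with $r(Y)=k-1$ such that no edge of $P_1\cup P_2$ lies on a cycle of $H-Y$.
\end{Lemma}

\begin{proof}
Put $S=P_1\cup P_2$. We build an auxiliary graph $\Gamma$, whose vertices we call nodes. It consists of
\begin{itemize}
\item a clique $K_x$ of $r(x)$ nodes for every $x\in V$,
\item a node for every non-loop edge $xy$ of $H-w$, adjacent to all of $K_x\cup K_y$,
\item a clique $O$ formed by a special node $o$ and one node for every edge $wx\in T-S$, the node of $wx$ being also adjacent to all of $K_x$.
\end{itemize}
For every $x\in V$, assign the edges of $S(x)$ to the nodes of $K_x$ as evenly as possible. Each node receives at most two edges, and exactly $\max\{0,|S(x)|-r(x)\}$ nodes of $K_x$ receive two. Let $D$ be the set of nodes that receive two edges. Let $Z$ consist of $o$ and the nodes that receive exactly one edge. Then $|Z|\ge2k-2|D|+1$.

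Suppose first that $\Gamma-D$ contains a family of at least $k-|D|$ disjoint $Z$-paths. For every node of $D$, let its two edges form a block. For every path not ending at $o$, let the two edges assigned to its ends form a block. Complete these blocks to a pairing of $S$, and let $(P,Q)$ be given by Lemma \ref{recol}. If a path ends at $o$, we may assume, by exchanging $P$ and $Q$, that the edge assigned to its other end is in $P$. Let $H'$ be the split along $P$.

Every node of $D$ gives a $w_1w_2$-path of length two in $H'$. Every path of the family has an end whose edge is in $P$. Follow the path from this end, stopping at the first node of $O$ if there is one. The last node corresponds to an edge of $Q$ or of $T-S$, so we obtain a $w_1w_2$-walk in $H'$. Altogether, we have at least $k$ edge-disjoint $w_1w_2$-walks, and every $x\in V$ lies on at most $r(x)$ of them. Hence no small cut of $H'$ has $w_1$ and $w_2$ on opposite sides. By Lemma \ref{good}, $H'$ is robust, a contradiction.

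So Theorem \ref{gallai}, applied to $\Gamma-D$, yields a set $U$ with $D\subseteq U\subseteq V(\Gamma)$ and
\begin{equation}\label{e6}
|U|+\sum_C\lfloor|Z\cap C|/2\rfloor\le k-1,
\end{equation}
where $C$ ranges over the components of $\Gamma-U$. Call $C$ {\it odd} if $|Z\cap C|$ is odd. The number of odd components is
\begin{align*}
|Z-U|-2\sum_C\lfloor|Z\cap C|/2\rfloor&\ge2k-2|D|+1-|U-D|-2(k-1-|U|)\\
&=3+|U-D|.
\end{align*}
Call an odd component {\it pure} if it is disjoint from $O$. As $O$ is a clique, there are at least $2+|U-D|$ pure components.

\begin{Claim}\label{pure}
A pure component $C$ has at least $k-2$ neighbours in $U$. If $|Z\cap C|=1$, it has at least $k-1$.
\end{Claim}

\begin{proof}
Let $N$ be the set of neighbours of $C$ in $U$, and put
\[
A=\{x\in V:K_x\cap C\ne\emptyset\},\qquad B=\{x\in V-A:K_x\not\subseteq N\}.
\]
The set $A$ is nonempty because $C$ is pure, and $B$ is nonempty because there is another pure component. Let $N'=N\cap\bigcup_{x\in A}K_x$.

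Apart from $N'$, the set $N$ contains $K_x$ for every $x\in V-A-B$. It contains the node of every edge $xy$ with $x\in A$ and $y\in B$, for otherwise this node would be in $C$, giving $K_y\subseteq N$. As $C$ avoids $O$, it also contains the node of every edge of $(T-S)(A)$. By \eqref{e5}, we obtain
\[
|N|\ge c(A,B)+|(T-S)(A)|+|N'|\ge k-\min\{2,|S(A)|\}+|N'|.
\]
This is at least $k-2$, and at least $k-1$ if $N'\ne\emptyset$. If $N'=\emptyset$, then $K_x\subseteq C$ for all $x\in A$, and so $|S(A)|=|Z\cap C|$. The claim follows.
\end{proof}

If $|U|\le k-2$, then by Claim \ref{pure} we have $|U|=k-2$, and two components contain at least three nodes of $Z$ each. This contradicts \eqref{e6}. So $|U|=k-1$, and every component contains at most one node of $Z$. By Claim \ref{pure}, every node of $U$ has a neighbour in every pure component.

If some node of $U$ is in none of the cliques $K_x$, then $U\ne D$, so there are at least three pure components. This is impossible, because the neighbours of such a node are covered by two cliques. Further, if $u\in K_x\cap U$ and $u'\in K_x-U$, then all neighbours of $u$ outside $U$ are in the component of $u'$. This is impossible as well, because there are two pure components. Hence $U=\bigcup_{y\in Y}K_y$ for some $Y\subseteq V$ with $r(Y)=k-1$.

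Finally, let $wx\in S$ with $x\notin Y$. This edge is assigned to a node of $Z$. The component of that node contains no other node of $Z$. In particular, it does not contain $o$, so it avoids $O$. Thus no other edge of $T$ ends in the component of $H-w-Y$ containing $x$, and $wx$ lies on no cycle of $H-Y$.
\end{proof}

The next lemma shows that the set $Y$ is unique in a strong sense.

\begin{Lemma}\label{unique}
Let $P,P'$ be two classes of a colouring, and let $Y\subseteq V$ with $r(Y)=k-1$ be such that no edge of $P\cup P'$ lies on a cycle of $H-Y$. Let $Y'\subseteq V$ and $F\subseteq E(H)$ with $r(Y')+|F|\le k-1$. If no cycle of $H-F-Y'$ contains both an edge of $P$ and an edge of $P'$, then $Y'=Y$.
\end{Lemma}

\begin{proof}
Every edge of $P\cup P'$ that does not end in $Y$ ends in a component $L$ of $H-w-Y$ in which no other edge of $T$ ends. Every $y\in Y$ has a neighbour in $L$. Otherwise, the cut of $H$ with side $L$ and separator $Y-y$ would have cost $r(Y-y)+1\le k-1$.

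Fix $y_0\in Y$. As $|P|\ge k$ and $|P(y)|\le r(y)$ for all $y\in Y$, we can give each of $k$ edges of $P$ a target in $Y$ so that $y_0$ is the target of $r(y_0)+1$ edges, every other $y\in Y$ is the target of $r(y)$ edges, and the target of an edge ending in $Y$ is its own end. Extend each of the other edges through its component to a path from $w$ to its target. Do the same for $P'$, and match the two families of paths according to their targets.

This gives $k$ edge-disjoint cycles, each containing an edge of $P$ and an edge of $P'$. Every $x\in V-y_0$ lies on at most $r(x)$ of them. Since $Y'\cup F$ meets them all, we obtain $y_0\in Y'$. Hence $Y\subseteq Y'$, and $r(Y')\le r(Y)$ gives equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
By Lemma \ref{loop}, there is no loop at $w$. By Lemma \ref{good}, there is a good colouring $(P_1,\dots,P_\rho)$. For $i=2,\dots,\rho$, Lemma \ref{paths} applied to the classes $P_1$ and $P_i$ yields a set $Y_i$. Lemma \ref{unique}, applied to $P_1,P_2$ and $Y_2$ with $Y'=Y_i$ and $F=\emptyset$, shows that $Y_i=Y_2$. So $Y=Y_2$ blocks $w$. As $H$ is reduced, at least $k\rho-(k-1)\rho\ge2$ edges of $H-Y$ are incident to $w$.

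Let $e,f$ be two of these edges. Suppose that they are in the same class, say $P_1$. Their ends in $V$ are incident to no other edge of $T$, so some pairing of $P_1\cup P_2$ has $\{e,f\}$ as a block. By Lemma \ref{recol}, we can put $e$ and $f$ in different classes. In either case, after renumbering, we have a good colouring with $e\in P_1$ and $f\in P_2$.

Let $H'$ be the split along $P_1$. The graph $H-Y$ is connected because $H$ is robust, and $w$ lies on none of its cycles. So $H'-Y$ has exactly two components, containing $w_1$ and $w_2$, respectively. Consider a small cut of $H'$ with separator $Y'$, and let $F$ be the set of edges between its sides. By Lemma \ref{good}, we have $Y'\subseteq V$, and $Y'\cup F$ meets every $w_1w_2$-path. So it meets every cycle of $H$ that contains an edge of $P_1$ and an edge of $P_2$. Lemma \ref{unique} gives $Y'=Y$.
\end{proof}

\subsection{From a blocked vertex to a violated condition}\label{aug}

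We now drop the notation fixed in Section \ref{statement}. Let $G$ be a reduced graph satisfying (a) and (b), and put $m_v=\lfloor d_G(v)/r(v)\rfloor\ge k$ for $v\in V(G)$. A {\it partial detachment} is a reduced weighted graph $H$ that is a detachment of $G$, in which the weights of the pieces of each $v\in V(G)$ sum to $r(v)$, and every piece $x$ of $v$ satisfies
\[
m_vr(x)\le d_H(x)\le(m_v+1)r(x).
\]
Distinct pieces of the same vertex are {\it siblings}. The graph $G$ itself is a robust partial detachment. Taking a split and amalgamating two siblings both turn partial detachments into partial detachments.

The following proof is an exchange argument of the kind familiar from connected detachments \cite{nw,jj}. Lemma \ref{split} allows us to carry out the exchanges without creating further small cuts.

\begin{Lemma}\label{augment}
Suppose that there is a robust partial detachment with $n<r(V(G))$ vertices. Then there is one with $n+1$ vertices, or (c) fails.
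\end{Lemma}

\begin{proof}
Assume that no robust partial detachment has $n+1$ vertices. Call $(H,Y)$ {\it broken} if $H$ is a partial detachment with $n+1$ vertices, $Y\subseteq V(H)$ has weight $k-1$, the graph $H-Y$ has exactly two components, and every small cut of $H$ has separator $Y$. The sides of a small cut are then the two components of $H-Y$. The given partial detachment has a vertex of weight at least $2$, so Lemma \ref{split} yields a broken $(H,Y)$.

For a broken $(H,Y)$, call a vertex of $H-Y$ {\it divided} if it has a sibling in the other component of $H-Y$.

\begin{Claim}\label{across}
Let $(H,Y)$ be broken. Then all siblings of vertices of $Y$ are in $Y$, and no divided vertex lies on a cycle of $H-Y$. If two siblings from different components of $H-Y$ are amalgamated into $w$, then the resulting graph is robust, and the conclusion of Lemma \ref{split} holds for $w$ with the same set $Y$.
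\end{Claim}

\begin{proof}
Let $x,x'$ be siblings in different parts of the small cut of $H$, and amalgamate them into $w$. By Proposition \ref{amal}(ii), we obtain a robust partial detachment with $n$ vertices. By assumption, $w$ has no robust split, so Lemma \ref{split} yields a set $Y^\circ$ blocking $w$. By Proposition \ref{amal}(iii), the vertices $x$ and $x'$ lie in different components of $H-Y^\circ$ and on no cycle of $H-Y^\circ$. In particular, $Y^\circ$ is the separator of a small cut of $H$. Hence $Y^\circ=Y$ and $x,x'\notin Y$. All the statements follow.
\end{proof}

A {\it chain} of a broken $(H,Y)$ is a sequence $x_0,\dots,x_t$ of vertices of $H-Y$ such that $x_0$ is divided and, for every $i\ge1$, the vertex $x_i$ and some sibling $x_i'$ of $x_i$ lie in different components of $H-Y-x_{i-1}$.

\begin{Claim}\label{chain}
If $(H,Y)$ is broken, then no chain ends on a cycle of $H-Y$.
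\end{Claim}

\begin{proof}
Suppose otherwise. Choose a broken $(H,Y)$ and a chain $x_0,\dots,x_t$ ending on a cycle so that $t$ is minimum. By Claim \ref{across}, we have $t\ge1$. Let $x_0'$ be a sibling of $x_0$ in the other component of $H-Y$. We call the components of $H-Y-\{x_0,x_0'\}$ {\it branches}.

By the minimality of $t$, no $x_i$ with $i\ge1$ is divided. Hence $x_i$ and $x_i'$ lie in the same component of $H-Y$, and both are distinct from $x_0$ and $x_0'$. For $i\ge2$, neither $x_0$ nor $x_0'$ separates $x_i$ from $x_i'$ in $H-Y$, since this would give a shorter chain. So $x_i$ and $x_i'$ lie in the same branch, and this branch must contain $x_{i-1}$. Therefore one branch $L$ contains $x_1,\dots,x_t$ and $x_2',\dots,x_t'$. By Claim \ref{across}, it also contains the cycle through $x_t$. The vertex $x_1'$ lies in another branch $L'$.

Amalgamate $x_0$ and $x_0'$ into $w$. Every branch is joined to $w$ by exactly one edge. Let $e$ and $f$ be these edges for $L$ and $L'$. By Claim \ref{across}, there is a split $H'$ of $w$ such that $(H',Y)$ is broken and $e,f$ are in different components of $H'-Y$. So $x_1$ is divided in $(H',Y)$. Only one edge of $H'-Y$ leaves $L$, so every path of $H'-Y$ between two vertices of $L$ stays in $L$. Hence $x_1,\dots,x_t$ is a chain of $(H',Y)$ ending on a cycle. This contradicts the choice of $t$.
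\end{proof}

Now fix a broken $(H,Y)$, and let $X$ be the set of vertices in which some chain ends. We first show that every sibling $z$ of a vertex of $X$ is in $X$. Let $x_0,\dots,x_t$ be a chain ending in a sibling of $z$. By Claim \ref{across}, we have $z\notin Y$. If $t=0$, then $z$ is divided. If $t\ge1$, then either $z=x_{t-1}$, or $z$ and one of $x_t,x_t'$ lie in different components of $H-Y-x_{t-1}$. In each case $z\in X$. So there are disjoint sets $X_0,Y_0\subseteq V(G)$ whose sets of pieces are $X$ and $Y$, and $r(Y_0)=k-1$.

By Claim \ref{chain}, no vertex of $X$ lies on a cycle of $H-Y$. Hence contracting each component of $H-Y-X$ in $H-Y$ gives a forest with two components. Counting its edges yields
\[
e_{H-Y}(X)=|X|+\omega(H-Y-X)-2.
\]
The forest also shows that two vertices in different components of $H-Y-X$ either lie in different components of $H-Y$ or are separated in $H-Y$ by a single vertex of $X$. Two such vertices cannot be siblings, as they would then be in $X$. Therefore $\omega(H-Y-X)=\omega(G-Y_0-X_0)$. As $|X|\le r(X_0)$, we conclude that
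\[
e_{G-Y_0}(X_0)=e_{H-Y}(X)\le r(X_0)+\omega(G-Y_0-X_0)-2.
\]
So $X_0$ and $Y_0$ violate (c).
\end{proof}

\subsection{The algorithm}\label{algsec}

We check that the preceding proofs can be carried out efficiently. By (b), we have $kr(V(G))\le2|E(G)|$, so all the graphs involved have polynomial size.

\begin{Lemma}\label{time}
Given a robust partial detachment with $n<r(V(G))$ vertices, one can find in polynomial time either one with $n+1$ vertices or sets violating (c).
\end{Lemma}

\begin{proof}
In every application of Lemma \ref{one}, the function $\gamma(A,B)$ is modular in $B$ for fixed $A$. So $p$ can be evaluated directly, and Theorem \ref{poly} provides the partition.

In Lemma \ref{recol}, there are at most $2|V|$ defects by Claim \ref{disjoint}, and each decrease takes at most $|V|$ steps. For a step, it suffices to list the cores $R$ with $|Q(R)|\le1$, and likewise for $P$. For distinct $a,b\in V$ and $q\in Q$, consider the cuts $(A,B)$ with $a\in A$, $b\in B$ and $Q(A)\subseteq\{q\}$. If there are any, they form a ring family when $(A,B)$ is encoded by the disjoint union of $A$ and $V-B$. By submodular function minimization \cite[Chapters 45 and 49]{book}, we find the smallest minimizer $(A,B)$ of $\gamma$ in this family. We record $A$ if $\gamma(A,B)=k-2$. The cores we need are the inclusionwise minimal recorded sets.

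Lemma \ref{paths} requires one application of Theorem \ref{gallai} and at most one of Lemma \ref{recol}. So the proof of Lemma \ref{split} returns in polynomial time either a robust split, or the set $Y$ together with the split for any given $e,f$.

Finally, we follow the proof of Lemma \ref{augment} and stop as soon as a robust split appears. If a broken $(H,Y)$ violates one of the first two statements of Claim \ref{across}, then amalgamating the siblings concerned and running the procedure of Lemma \ref{split} must return a robust split. Otherwise, we compute $X$ by breadth-first search. If no chain ends on a cycle, we obtain sets violating (c). If some chain does, we apply the proof of Claim \ref{chain} to a shortest one. This gives a robust split, or a broken $(H',Y)$ with a shorter chain ending on a cycle. The latter can happen at most $n$ times.
\end{proof}

\subsection{Conclusion}\label{conc}

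We can now derive the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be a $k$-connected $r$-detachment of $G$. For $A,B$ as in (a), there are $k$ internally disjoint paths in $H$ between a piece of a vertex of $A$ and a piece of a vertex of $B$. Each uses a piece of a vertex outside $A\cup B$ or an edge between $A$ and $B$, which gives (a). Every piece has degree at least $k$, which gives (b). For $X,Y$ as in (c), delete the pieces of $Y$ from $H$, and for each component of $G-Y-X$, identify all the pieces of its vertices. The result is connected, has $r(X)+\omega(G-Y-X)$ vertices and has at most $e_{G-Y}(X)$ edges that are not loops. This gives (c).

Conversely, suppose that (a), (b) and (c) hold. Starting from $G$ and applying Lemma \ref{augment} repeatedly, we obtain a robust partial detachment $H$ with $r(V(G))$ vertices. All its weights are $1$, so it is an $r$-detachment. It is simple because it is reduced. Every piece of a vertex $v$ has degree $m_v$ or $m_v+1$, and $m_v\ge k$. So $H$ has at least $k+1$ vertices, and as it has no small cut, it is $k$-connected.
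\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
We delete the excess edges to make $G$ reduced. We test (b) directly and (a) by minimum cut computations. If both hold, we apply Lemma \ref{time} at most $r(V(G))\le2|E(G)|$ times. We obtain either sets violating (c) or a detachment with all the properties listed in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The conditions are clearly necessary. Suppose that they hold, and let $G'$ be the reduced graph obtained by deleting the excess edges of $G$. For every vertex $y$ with $r(y)\le k-1$, Theorem \ref{main} shows that $G'-y$ satisfies (a), (b) and (c) with $k-r(y)$ in place of $k$. As $k\ge2$, it follows that $G'$ satisfies (c). It also follows that every small cut of $G'$ has an empty separator.

Suppose that $(A,B)$ is a small cut of $G'$. As $G$ is $k$-edge-connected, some edge $uv$ with $u\in A$ and $v\in B$ was deleted. So $G'$ has $r(u)r(v)$ edges between $u$ and $v$. If $A\ne\{u\}$, then $(A-u,B)$ is a small cut with a nonempty separator. Hence $A=\{u\}$, and similarly $B=\{v\}$. But then the cost is $r(u)r(v)\ge r(u)+r(v)-1\ge k$, a contradiction. So (a) holds.

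For (b), it suffices to consider a vertex $v$ at which some edge $vy$ was deleted. Then $G'$ has $r(v)r(y)$ edges between $v$ and $y$. This is enough if $r(y)\ge k$. Otherwise, (b) for $G'-y$ gives $d_{G'}(v)\ge r(v)r(y)+(k-r(y))r(v)=kr(v)$. Now Theorem \ref{main} applies to $G'$, and the deleted edges can be put back arbitrarily.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jdm}]
Let $G$ have one vertex $v_i$ with $r(v_i)=|V_i|$ for each nonempty set $V_i$, and the prescribed numbers of edges and loops. A realization can exist only if $G$ is reduced and $d_G(v_i)=d_i|V_i|$ for all $i$. In that case, the realizations are exactly the simple $r$-detachments of $G$ in which the degrees of siblings differ by at most one. The algorithm of Theorem \ref{algo} finds a $k$-connected one whenever one exists.
\end{proof}

\end{document}
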